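\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}

\begin{document}

\title[Renormalized solutions by a mass estimate]
{A short existence proof for renormalized solutions of nonlinear
parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear parabolic equations, renormalized solutions, measure data}
\subjclass[2020]{35K55, 35K92, 35R06}

\begin{abstract}
We give a short proof of the theorem of Petitta and Porretta on the existence
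of renormalized solutions for problems modelled on
$$
\begin{cases}
u_t-\Delta_p u=\mu & \text{in } (0,T)\times\Omega,\\
u=u_0 & \text{on } \{0\}\times\Omega,\\
u=0 & \text{on } (0,T)\times\partial\Omega,
\end{cases}
$$
with $\mu$ an arbitrary nonnegative bounded measure. The proof makes no use of
capacity. It rests on a bound for the total mass of the measures generated by
the truncations of $u$. The printed statement needs two corrections, and we
show by examples that both are necessary: the remainder measures must be
allowed a negative part, and solvability for every $\mu$ requires
$p>\frac{2N}{N+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open set $\Omega\subset\R^N$, a time $T>0$ and an exponent
$p>1$, we study problems whose prototype is
\begin{equation}\label{model}
\begin{cases}
u_t-\Delta_p u=\mu & \text{in } Q=(0,T)\times\Omega,\\
u=u_0 & \text{on } \{0\}\times\Omega,\\
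u=0 & \text{on } (0,T)\times\partial\Omega.
\end{cases}
\end{equation}
Here $0\le u_0\in L^1(\Omega)$, and $\mu\geq 0$ is a bounded measure. Its
diffuse and singular parts with respect to the parabolic $p$-capacity are
denoted by $\mu_d$ and $\mu_s$.

Distributional solutions were constructed in \cite{BG,BDGO}. Renormalized
solutions were obtained in \cite{BM} for integrable data and in \cite{DPP} for
diffuse measures. General measures were treated in \cite{Pe,BVN}, for
$p>\frac{2N+1}{N+1}$, through the strong convergence of suitable truncations.
Petitta and Porretta \cite{PP}, building on their work with Ponce \cite{PPP},
proposed instead to require that the truncations $T_k(u)$ satisfy
\begin{equation}\label{idea}
T_k(u)_t-\Delta_pT_k(u)=\mu_d+\nu^k,\qquad \nu^k\to\mu_s\ \text{ tightly}.
\end{equation}
Their existence proof is the simplest one we know of. Besides the usual
compactness theorem, it needs an estimate for the capacity of level sets, the
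equidiffuse property of $\rho_n*\mu_d$, and cut-off functions adapted to the
set that carries $\mu_s$.

The purpose of this note is to remove these three tools. We do not split $\mu$,
and we work with the whole right-hand side $\lambda^k=\mu_d+\nu^k$ of
\eqref{idea}. One test function gives
\begin{equation}\label{key}
\lambda^k\ge0,\qquad \lambda^k(Q)\le\mu(Q)+\int_\Omega(u_0-k)^+ .
\end{equation}
Since $u$ is a distributional solution, $\lambda^k\to\mu$ in
$\mathcal D'(Q)$. By \eqref{key} the convergence is tight, and subtracting
$\mu_d$ gives \eqref{idea}. We also prove the compactness of the approximating
solutions, so that no result on equations with measure data is assumed.

The theorem cannot be proved exactly as it is printed in \cite{PP}, because it
is false in two respects.
\begin{enumerate}
\item Definition 3 of \cite{PP} calls the measures $\nu^k$ nonnegative. The
proof there does not establish this, and for some $\mu\in L^1(Q)$ it is
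impossible (Proposition \ref{nosign}). We therefore let $\nu^k$ be signed.
\item Every $p>1$ is admitted in \cite{PP}. If $p\le\frac{2N}{N+1}$, however,
there is no renormalized solution for a Dirac mass (Proposition \ref{norange}).
What fails is the convergence of the approximating solutions in $L^1(Q)$,
quoted in \cite[Proposition 4]{PP}. We assume $p>\frac{2N}{N+1}$ only to obtain
this convergence, and our proof works for any $p>1$ whenever it holds.
\end{enumerate}
No other hypothesis is added. As a complement, not needed for the existence
theorem, we show that the negative part of $\nu^k$ tends to zero in norm and
that diffuse data are admissible for all $p>1$ (Proposition \ref{almost}).

The ingredients are known. That truncations of supersolutions are
supersolutions, and so generate nonnegative measures, is classical; see
\cite{KLP} and \cite[Section 2]{PPP}. The test function behind \eqref{key}
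appears in the first step of the proof in \cite{PP}, where it serves to bound an
energy term. The criterion for tight convergence is also recalled in \cite{PP},
and a related comparison of masses for linear elliptic operators is used in
\cite[Section 4]{KR}. Our compactness argument follows
\cite{BG,B6,BM}, with level set estimates as in \cite{BVN}. The point we have not
found elsewhere is that \eqref{key} by itself yields \eqref{idea}.

Section \ref{prel} collects notation and classical tools, Section \ref{main}
states the theorem, and Section \ref{proof} proves it. The two examples and the
complement are in Section \ref{further}.

\section{Preliminaries}\label{prel}

We write $X=L^p(0,T;W^{1,p}_0(\Omega))$, $Q_\tau=(0,\tau)\times\Omega$,
$T_k(s)=\max(-k,\min(s,k))$ and $\Theta_k(s)=\int_0^sT_k$. If $u$ is finite
a.e.\ and $T_k(u)\in X$ for all $k>0$, then $\nabla u$ is the function equal to
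$\nabla T_k(u)$ on each set $\{|u|<k\}$, as in \cite{B6}. The $\rho_n$ are even,
nonnegative mollifiers on $\R^{N+1}$, supported in the ball of radius $1/n$.

\subsection{Measures}
Let $\cM(Q)$ be the space of bounded Radon measures on $Q$, with the total
variation norm. Measures converge \emph{tightly} if their integrals against
every function in $C(\overline Q)$ converge.

Set $V=W^{1,p}_0(\Omega)\cap L^2(\Omega)$, and let $W$ be the Banach space
with norm $\|z\|_W=\|z\|_{L^p(0,T;V)}+\|z_t\|_{L^{p'}(0,T;V')}$. The parabolic
capacity of an open set $A\subset Q$ is
$\capp(A)=\inf\{\|z\|_W: z\ge\chi_A\text{ a.e.}\}$. For a Borel set one takes
the infimum over its open neighbourhoods. Any $\mu\in\cM(Q)$ splits as
$\mu_d+\mu_s$, where $\mu_d$ is \emph{diffuse}, that is, it vanishes on sets of
zero capacity, and $\mu_s$ is carried by one such set. The existence proof uses
only the identity $\mu=\mu_d+\mu_s$.

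\subsection{Classical tools}\label{tools}
Besides the existence of finite energy solutions, recalled in Section
\ref{main}, we use three facts.

\smallskip
\emph{Chain rule} (\cite[Theorem 1.1]{Po}, \cite[Lemma 7.1]{DP}).
Let $w\in X$ solve $w_t-\dive F=f$ with $F\in L^{p'}(Q)^N$ and $f\in L^1(Q)$.
Then $w\in C([0,T];L^1(\Omega))$. Let $h$ be continuous and piecewise $C^1$,
with $h(0)=0$ and $h'$ compactly supported, and put $H(s)=\int_0^sh$. For
$\vfi\in C^\infty(\overline Q)$ and $\tau\le T$,
\begin{equation}\label{chain}
\Big[\int_\Omega H(w)\vfi\Big]_0^\tau-\int_{Q_\tau}H(w)\vfi_t
+\int_{Q_\tau}F\cdot\nabla\big(h(w)\vfi\big)=\int_{Q_\tau}f\,h(w)\vfi .
\end{equation}
The choice $h(s)=-T_1(s^-)$, $\vfi=1$ gives the \emph{minimum principle}: if
$F\cdot\nabla w\ge0$, $f\ge0$ and $w(0)\ge0$, then $w\ge0$.

\smallskip
\emph{Aubin--Simon lemma.} Let $(w_n)$ be bounded in $X$, and let
$(w_n)_t=\dive F_n+f_n$ with $(F_n)$ bounded in $L^{p'}(Q)^N$ and $(f_n)$
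bounded in $L^1(Q)$. Then $(w_n)$ is relatively compact in $L^1(Q)$. This is
\cite[Corollary 4]{Si} for the spaces
$W^{1,p}_0(\Omega)\Subset L^1(\Omega)\subset(W^{1,N+p}_0(\Omega))'$.

\smallskip
\emph{Gagliardo--Nirenberg inequality} (\cite[Chapter I, Proposition 3.1]{Di}).
For $w\in X$,
\begin{equation}\label{GN}
\int_Q|w|^{p+p/N}\le C(N,p)\,\|w\|_{L^\infty(0,T;L^1(\Omega))}^{p/N}
\int_Q|\nabla w|^p .
\end{equation}

\section{Main assumptions and renormalized formulation}\label{main}

As in \cite{PP}, $a:Q\times\R^N\to\R^N$ is a Carath\'eodory function. For some
$\alpha,\beta>0$ and $0\le b\in L^{p'}(Q)$ it satisfies
\begin{gather}
a(t,x,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{a1}\\
|a(t,x,\xi)|\le\beta\,[\,b(t,x)+|\xi|^{p-1}],\label{a2}\\
[a(t,x,\xi)-a(t,x,\eta)]\cdot(\xi-\eta)>0\label{a3}
\end{gather}
for a.e.\ $(t,x)$ and all $\xi\ne\eta$. We abbreviate $a(t,x,\xi)$ to $a(\xi)$.
By \eqref{a1} and continuity, $a(0)=0$. The problem is
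\begin{equation}\label{pb}
\begin{cases}
u_t-\dive a(\nabla u)=\mu & \text{in } Q,\\
u=u_0 & \text{on } \{0\}\times\Omega,\\
u=0 & \text{on } (0,T)\times\partial\Omega.
\end{cases}
\end{equation}
For a right-hand side in $L^{p'}(0,T;W^{-1,p'}(\Omega))$ and an initial datum
in $L^2(\Omega)$, it has a weak solution in $X\cap C([0,T];L^2(\Omega))$, which
satisfies the energy identity \cite[Chapter 2]{Li}.

For $\vfi\in C^\infty_c([0,T)\times\Omega)$ put
$$
L(v,v_0;\vfi)=-\int_Qv\,\vfi_t+\int_Qa(\nabla v)\cdot\nabla\vfi
-\int_\Omega v_0\,\vfi(0).
$$
The following is \cite[Definition 3]{PP}, without the sign condition on $\nu^k$.

\begin{definition}\label{def}
A function $u\in L^1(Q)$ is a \emph{renormalized solution} of \eqref{pb} if,
for each $k>0$, we have $T_k(u)\in X$ and
\begin{equation}\label{req}
L(T_k(u),T_k(u_0);\vfi)=\int_Q\vfi\,d\mu_d+\int_Q\vfi\,d\nu^k
\qquad\forall\vfi\in C_c^\infty([0,T)\times\Omega),
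\end{equation}
with measures $\nu^k\in\cM(Q)$ that converge tightly to $\mu_s$ as $k\to\infty$.
\end{definition}

\begin{theorem}\label{exis}
Assume \eqref{a1}--\eqref{a3} with $p>\frac{2N}{N+1}$. For all nonnegative
$\mu\in\cM(Q)$ and $u_0\in L^1(\Omega)$, problem \eqref{pb} has a renormalized
solution $u\ge0$. The measures $\lambda^k=\mu_d+\nu^k$ satisfy \eqref{key}.
\end{theorem}

\section{Proof of Theorem \ref{exis}}\label{proof}

In this section $p>1$ is arbitrary unless we say otherwise. Let
$\mu_n=(\rho_n*\mu)|_Q$ and $u_{0,n}=T_n(u_0)$. These data are bounded, so there
is $u_n\in X\cap C([0,T];L^2(\Omega))$ with
\begin{equation}\label{app}
L(u_n,u_{0,n};\vfi)=\int_Q\mu_n\vfi
\qquad\forall\vfi\in C_c^\infty([0,T)\times\Omega).
\end{equation}
By the minimum principle, $u_n\ge0$. Set
$$
M_k=\mu(Q)+\int_\Omega(u_0-k)^+\qquad(k\ge0).
$$
For $k,\sigma>0$ let
$$
h(s)=\frac1\sigma T_\sigma\big((s-k)^+\big),\qquad H(s)=\int_0^sh,\qquad
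S(s)=s-H(s).
$$
Thus $S$ is a concave approximation of $\min(s,k)$, and $0\le H(s)\le(s-k)^+$.

\begin{lemma}\label{mass}
The function $g_n=(1-h(u_n))\mu_n+h'(u_n)\,a(\nabla u_n)\cdot\nabla u_n$
satisfies $g_n\ge0$ and $\int_Qg_n\le M_k$. For all
$\vfi\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{eqS}
-\int_QS(u_n)\vfi_t+\int_QS'(u_n)a(\nabla u_n)\cdot\nabla\vfi
-\int_\Omega S(u_{0,n})\vfi(0)=\int_Qg_n\vfi .
\end{equation}
\end{lemma}

\begin{proof}
Both terms of $g_n$ are nonnegative. Write \eqref{chain} for $w=u_n$ and
$\tau=T$. Subtracting it from \eqref{app} gives \eqref{eqS}. Taking $\vfi=1$ in
it gives
\[
\int_Qg_n=\int_Q\mu_n+\int_\Omega H(u_{0,n})-\int_\Omega H(u_n(T))\le M_k.
\qedhere
\]
\end{proof}

The next lemma is the standard compactness result, which \cite{PP} quotes from
the literature.

\begin{lemma}\label{comp}
There is $0\le u\in L^1(Q)$, with $T_k(u)\in X$ for all $k>0$, such that along
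a subsequence $u_n\to u$ a.e.\ and, for all $k>0$,
$$
a(\nabla u_n)\to a(\nabla u),\qquad
a(\nabla T_k(u_n))\to a(\nabla T_k(u))\qquad\text{in }L^1(Q)^N.
$$
Moreover $\operatorname*{ess\,lim}_{\tau\to0}\|u(\tau)-u_0\|_{L^1(\Omega)}=0$.
If $p>\frac{2N}{N+1}$, then $u_n\to u$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Estimates.}
Use \eqref{chain} with $w=u_n$, with $T_k$ in place of $h$, and with $\vfi=1$.
This gives
\begin{equation}\label{energy}
\int_\Omega\Theta_k(u_n(\tau))+\alpha\int_{Q_\tau}|\nabla T_k(u_n)|^p\le kM_0 .
\end{equation}
Dividing by $k$ and letting $k\to0$, we get $\|u_n(\tau)\|_{L^1(\Omega)}\le M_0$.
Then \eqref{GN}, applied to $T_k(u_n)$, yields
\begin{equation}\label{lev1}
|\{u_n\ge k\}|\le Ck^{-q},\qquad q=p-1+\frac pN .
\end{equation}
Hence, choosing $k=R^{N/(N+1)}$,
\begin{equation}\label{lev2}
|\{|\nabla u_n|>R\}|\le Ck^{-q}+CkR^{-p}\le CR^{-(p-\frac N{N+1})}.
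\end{equation}
Since $p-\frac N{N+1}>p-1$, the sequence $a(\nabla u_n)$ is equi-integrable by
\eqref{a2}. So is $u_n$ if $q>1$, that is, if $p>\frac{2N}{N+1}$.

Let $D_{n,m}=[a(\nabla u_n)-a(\nabla u_m)]\cdot\nabla(u_n-u_m)\ge0$. The same
test function, with $w=u_n-u_m$, gives
\begin{multline}\label{diff}
\frac1k\int_\Omega\Theta_k(u_n-u_m)(\tau)
+\frac1k\int_{Q_\tau\cap\{|u_n-u_m|<k\}}D_{n,m}\\
\le\int_{Q_\tau}(\mu_n+\mu_m)+\|u_{0,n}-u_{0,m}\|_{L^1(\Omega)}\le2M_0 .
\end{multline}

\emph{Step 2. Convergence.}
Take $\sigma=1$. By \eqref{energy}, Lemma \ref{mass} and the Aubin--Simon lemma,
$(S(u_n))$ is relatively compact in $L^1(Q)$ for each $k$. By \eqref{lev1},
$S(u_n)=u_n$ outside a set of measure at most $Ck^{-q}$. A diagonal subsequence
of $(u_n)$ is therefore Cauchy in measure, and we may assume that $u_n\to u$
a.e. Fatou's lemma gives $u\in L^1(Q)$, and \eqref{energy} gives
$T_k(u_n)\rightharpoonup T_k(u)$ in $X$.

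For $0<\delta<R$, define
$$
\gamma(t,x)=\min\big\{[a(\xi)-a(\eta)]\cdot(\xi-\eta):\
|\xi|,|\eta|\le R,\ |\xi-\eta|\ge\delta\big\}.
$$
This function is measurable, and positive a.e.\ by \eqref{a3}. For $\eps,k>0$,
estimates \eqref{lev2} and \eqref{diff} imply
$$
|\{|\nabla u_n-\nabla u_m|\ge\delta\}|\le CR^{-(p-\frac N{N+1})}
+|\{\gamma\le\eps\}|+\frac{2kM_0}{\eps}+|\{|u_n-u_m|\ge k\}| .
$$
Let $n,m\to\infty$, then $k\to0$, $\eps\to0$ and $R\to\infty$. We find that
$(\nabla u_n)$ is Cauchy in measure, so we may assume that it converges a.e.
On $\{u<k\}$ its limit is the weak limit $\nabla T_k(u)$ of $\nabla T_k(u_n)$.
Thus $\nabla u_n\to\nabla u$ a.e. As $\nabla u=0$ a.e.\ on $\{u=k\}$, we also have
$\nabla T_k(u_n)\to\nabla T_k(u)$ a.e.\ for every $k$. Vitali's theorem now gives
all the stated convergences in $L^1(Q)$.

\emph{Step 3. The initial datum.}
In \eqref{diff} let $k\to0$ and then $n\to\infty$. By Fatou's lemma, for a.e.\
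$\tau<T/2$,
$$
\|u(\tau)-u_m(\tau)\|_{L^1(\Omega)}\le\mu(Q_{2\tau})+\int_{Q_\tau}\mu_m
+\|u_0-u_{0,m}\|_{L^1(\Omega)} .
$$
Let $\tau\to0$, so that $u_m(\tau)\to u_{0,m}$, and then let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exis}]
\emph{Step 1. The measures $\lambda^k$.}
Fix $k>0$. As $\sigma\to0$, the left-hand side of \eqref{eqS} tends to
$L(T_k(u_n),T_k(u_{0,n});\vfi)$ by dominated convergence. By Lemma \ref{comp},
\begin{equation}\label{lim}
L(T_k(u),T_k(u_0);\vfi)=\lim_{n\to\infty}\lim_{\sigma\to0}\int_Qg_n\vfi .
\end{equation}
By Lemma \ref{mass}, this linear functional of $\vfi$ is positive and bounded by
$M_k\|\vfi\|_\infty$. By the Riesz theorem it is a nonnegative measure
$\lambda^k$ on $[0,T)\times\Omega$, of mass at most $M_k$.

This measure does not charge $\{0\}\times\Omega$. Indeed, take
$\vfi=\eta(t/\tau)\phi(x)$, where $\phi\in C_c^\infty(\Omega)$,
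$\eta\in C_c^\infty([0,1))$ and $\eta(0)=1$. Then
$$
\int\vfi\,d\lambda^k=-\frac1\tau\int_{Q_\tau}\big(T_k(u)-T_k(u_0)\big)
\eta'(t/\tau)\,\phi+\int_{Q_\tau}\eta(t/\tau)\,a(\nabla T_k(u))\cdot\nabla\phi ,
$$
which tends to $0$ with $\tau$, because $u$ attains its initial datum. Hence
$\lambda^k\in\cM(Q)$, and \eqref{key} holds. So does \eqref{req}, with
$\nu^k:=\lambda^k-\mu_d$.

\emph{Step 2. The limit of $\lambda^k$.}
Since $p>\frac{2N}{N+1}$, we have $u_n\to u$ in $L^1(Q)$ and may pass to the limit
in \eqref{app}. Together with dominated convergence as $k\to\infty$, this gives
$$
\int_Q\vfi\,d\lambda^k=L(T_k(u),T_k(u_0);\vfi)\longrightarrow
L(u,u_0;\vfi)=\int_Q\vfi\,d\mu
$$
for $\vfi\in C_c^\infty(Q)$. The masses are bounded, so $\lambda^k\to\mu$ against
all of $C_c(Q)$.

Now let $\vfi\in C(\overline Q)$ with $|\vfi|\le1$, and $\psi\in C_c(Q)$ with
$0\le\psi\le1$. Write $\vfi=\vfi\psi+\vfi(1-\psi)$. Since $\lambda^k\ge0$ and
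$\lambda^k(Q)\le M_k\to\mu(Q)$,
$$
\limsup_{k\to\infty}\Big|\int_Q\vfi\,d(\lambda^k-\mu)\Big|
\le\limsup_{k\to\infty}\int_Q(1-\psi)\,d(\lambda^k+\mu)
\le2\int_Q(1-\psi)\,d\mu .
$$
The last integral tends to $0$ as $\psi\uparrow1$. Thus $\lambda^k\to\mu$
tightly, that is, $\nu^k\to\mu_s$ tightly.
\end{proof}

\begin{remark}
The restriction on $p$ entered only in the first sentence of Step 2. For any
$p>1$, the function $u$ is a renormalized solution as soon as $u_n\to u$ in
$L^1(Q)$.
\end{remark}

\section{Some further properties and remarks}\label{further}

\subsection{The sign of $\nu^k$}
We first show that $\nu^k\ge0$ cannot be required in Definition \ref{def}.

\begin{proposition}\label{nosign}
For every $p>1$ there is $0\le\mu\in L^1(Q)$ with the following property.
Whatever $u_0$ and $k$ are, no function $u$ with $T_k(u)\in X$ satisfies
\eqref{req} with $\nu^k\ge0$.
\end{proposition}

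\begin{proof}
Fix $(t_0,x_0)\in Q$. Let $r_j=2^{-j}$ and
$P_j=(t_0-r_j^p,t_0+r_j^p)\times B_{r_j}(x_0)$. For $j_0$ large, set
$$
\mu=\sum_{j\ge j_0}\frac{\chi_{P_j}}{j^2|P_j|}\in L^1(Q).
$$
This measure is diffuse, because $|A|^{1/p}\le C\capp(A)$ for open sets $A$.
Rescaling a fixed cut-off function, we get $\vfi_j\in C_c^\infty(Q)$ with
$\vfi_j\ge\chi_{P_j}$, $\|(\vfi_j)_t\|_{L^1}\le Cr_j^N$ and
$\|\nabla\vfi_j\|_{L^p}\le Cr_j^{N/p}$. If $\nu^k\ge0$, then \eqref{req} gives
$$
j^{-2}\le\int_Q\vfi_j\,d\mu\le Ck\,2^{-jN}
+C\|a(\nabla T_k(u))\|_{L^{p'}}\,2^{-jN/p},
$$
which is false for large $j$.
\end{proof}

The sign condition does hold up to an error that vanishes in norm. This
statement depends on what $\mu_d$ is, so capacity has to enter. It is implicit
in the proof in \cite{PP}. The argument below condenses that of \cite{PPP}, and
the backward problem in it goes back to Pierre \cite{Pi}.

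\begin{proposition}\label{almost}
Let $p>1$, and let $u$ and $\nu^k$ be as in Step 1 of the proof of Theorem
\ref{exis}. Then $\|(\nu^k)^-\|_{\cM(Q)}\to0$. If $\mu$ is diffuse, then
$\|\nu^k\|_{\cM(Q)}\to0$, and so $u$ is a renormalized solution.
\end{proposition}

\begin{proof}
Let $\omega_k=\limsup_n\int_{\{u_n>k\}}\rho_n*\mu_d$. Since
$g_n\ge(\rho_n*\mu_d)\chi_{\{u_n\le k\}}$, formula \eqref{lim} gives
$\int_Q\vfi\,d\nu^k\ge-\omega_k$ for all $\vfi\in C_c^\infty(Q)$ with
$0\le\vfi\le1$. Hence $\|(\nu^k)^-\|\le\omega_k$. If $\mu=\mu_d$, then also
$$
\|\nu^k\|=\nu^k(Q)+2\|(\nu^k)^-\|\le M_k-\mu(Q)+2\omega_k .
$$
It remains to prove that $\omega_k\to0$.

Let $k\ge1$ and $\sigma=1$. Put $v=S(u_n)/k$ and $F=S'(u_n)a(\nabla u_n)/k$. Then
$\chi_{\{u_n>k\}}\le v\le2$ and $v_t-\dive F=g_n/k\ge0$. By \eqref{energy} and
\eqref{a2},
$$
\|v(T)\|_{L^2}^2+\|\nabla v\|_{L^p}^p+\|F\|_{L^{p'}}^{p'}
\le C\big(k^{-1}+k^{1-p}+k^{1-p'}\big).
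$$
Let $z\in X\cap C([0,T];L^2(\Omega))$ solve the backward problem
$$
-z_t-\Delta_pz=-\dive F-\Delta_pv,\qquad z(T)=v(T).
$$
Then $-(z-v)_t-(\Delta_pz-\Delta_pv)=g_n/k$, and the minimum principle in reversed
time gives $z\ge v$. Also $z_t=\dive G$, where
$G=F+|\nabla v|^{p-2}\nabla v-|\nabla z|^{p-2}\nabla z$. The energy identity and
Young's inequality give
$$
\|z\|_{L^\infty(0,T;L^2(\Omega))}+\|z\|_X+\|G\|_{L^{p'}}\le\eps_k ,
$$
where $\eps_k$ is independent of $n$ and tends to $0$.

Fix $\delta>0$, a compact set $K\subset Q$, and $0\le\zeta\in C_c^\infty(Q)$ equal
to $1$ on $K$. Let $y=\zeta\,(\rho_n*z)\ge0$. For large $n$ we have
$y_t=\zeta_t\,(\rho_n*z)+\zeta\dive(\rho_n*G)$, whence
$\|y\|_W\le C_\zeta\eps_k$. The open set $A=\{y>\delta\}$ therefore satisfies
$\capp(A)\le C_\zeta\eps_k/\delta$. On $K\setminus A$ we have
$\rho_n*\chi_{\{u_n>k\}}\le y\le\delta$, so
\begin{equation}\label{last}
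\int_{\{u_n>k\}}\rho_n*\mu_d=\int_Q\rho_n*\chi_{\{u_n>k\}}\,d\mu_d
\le\mu_d(Q\setminus K)+\mu_d(A)+\delta\mu_d(Q).
\end{equation}

Finally, $\mu_d(A)\to0$ as $\capp(A)\to0$. Otherwise there would be open sets
$A_j$ with $\capp(A_j)<2^{-j}$ and $\mu_d(A_j)\ge c>0$. Summing admissible
functions shows that $\bigcap_i\bigcup_{j\ge i}A_j$ has zero capacity, while its
$\mu_d$-measure is at least $c$, a contradiction. Thus \eqref{last} gives
$\limsup_k\omega_k\le\mu_d(Q\setminus K)+\delta\mu_d(Q)$, and this can be made
arbitrarily small.
\end{proof}

\begin{remark}
In Theorem \ref{exis} the right-hand side of \eqref{req} can therefore be written
as $\mu_d^k+(\nu^k)^+$, with $\mu_d^k=\mu_d-(\nu^k)^-$. Here
$0\le\mu_d^k\le\mu_d$ and $\mu_d^k\to\mu_d$ in norm, while the
\emph{nonnegative} measures $(\nu^k)^+$ converge tightly to $\mu_s$. This
parallels the elliptic formulation in \cite{DMOP}. The last assertion of
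Proposition \ref{almost} recovers, for nonnegative data, the existence result of
\cite{PPP} for problem \eqref{pb}.
\end{remark}

\subsection{The range of $p$}
It is well known that very fast diffusion does not spread a point mass; see
\cite{BF} for equations of porous medium type and \cite{DH} for the role of the
exponent $\frac{2N}{N+1}$. We check directly that this obstruction applies to
Definition \ref{def}. The range of $p$ in Theorem \ref{exis} is thus optimal.

\begin{proposition}\label{norange}
Let $1<p\le\frac{2N}{N+1}$, and let $\mu$ be the Dirac mass at $(t_0,x_0)\in Q$.
Then \eqref{model} has no renormalized solution.
\end{proposition}

\begin{proof}
Note that $p<2\le N$. Suppose that $u$ is a solution, and let $k$ run through the
positive integers. The measures $\lambda^k=\mu_d+\nu^k$ converge tightly to
$\mu$, so their norms are bounded by the Banach--Steinhaus theorem.

Fix $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ near $(t_0,x_0)$,
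and let $v=T_k(u)$. Convolve the equation $v_t-\Delta_pv=\lambda^k$ with $\rho_n$,
test it with $\zeta^p(\rho_n*v)$, and let $n\to\infty$. We obtain
$$
\int_Q\zeta^p|\nabla v|^p\le Ck+C\int_Qv^2+C\int_Q(\zeta|\nabla v|)^{p-1}|v| .
$$
Since $|v|^p\le1+v^2\le1+k|u|$ and $u\in L^1(Q)$, Young's inequality gives
\begin{equation}\label{loc}
\int_Q\zeta^p|\nabla T_k(u)|^p\le Ck .
\end{equation}

Choose an open interval $I\ni t_0$ such that $\zeta=1$ on $E_r=I\times B_r(x_0)$
for small $r$, and put $e_r=\int_{E_r}|u|$. Split $E_r$ into the part where
$|u|<k$ and the parts where $2^jk\le|u|<2^{j+1}k$, for $j\ge0$. Their measures are
at most $Cr^N$ and $e_r/(2^jk)$, respectively. By \eqref{loc} and H\"older's
inequality,
\begin{align*}
\int_{E_r}|\nabla u|^{p-1}
&\le Ck^{1-\frac1p}r^{\frac Np}+C\sum_{j\ge0}(2^jk)^{1-\frac2p}e_r^{\frac1p}\\
&\le Ck^{1-\frac2p}\big[(kr^N)^{\frac1p}+e_r^{\frac1p}\big].
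\end{align*}
In particular $|\nabla u|^{p-1}\in L^1(E_r)$, so we may pass to the limit in
\eqref{req} for $\vfi\in C_c^\infty(E_r)$. Choosing $\vfi$ with
$\vfi(t_0,x_0)=1$, $|\vfi_t|\le C$ and $|\nabla\vfi|\le C/r$, we find
$$
1\le Ce_r+\frac Cr\int_{E_r}|\nabla u|^{p-1}.
$$
Now fix $\eps>0$ and take $r=(\eps/k)^{1/N}$. The assumption on $p$ means that
$1+\frac1N-\frac2p\le0$, so $r^{-1}k^{1-2/p}\le\eps^{-1/N}$. Therefore
$$
1\le Ce_r+C\eps^{-\frac1N}\big(\eps^{\frac1p}+e_r^{\frac1p}\big).
$$
As $k\to\infty$ we have $e_r\to0$, and hence $1\le C\eps^{\frac1p-\frac1N}$ with
$C$ independent of $\eps$. Since $p<N$, this is false for small $\eps$.
\end{proof}

\end{document}
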